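\documentclass[12pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Even}{\mathrm{EvenCycles}}
\newcommand{\Odd}{\mathrm{OddCycles}}
\newcommand{\qs}{q_{start}}
\newcommand{\qa}{q_{accept}}

\title{An elementary tight lower bound for time-restricted separation automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A separation automaton for parity games reads a path in an unknown $n$-node
graph and has to tell graphs with only even cycles from graphs with only odd
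cycles. Kozachinskiy and Vyalyi proved that a deterministic automaton doing so
within $t$ steps needs $\exp(\Omega(n^5/t^4))$ states, already for two
priorities.

We give a short self-contained proof of their theorem, based on two union
bounds. It yields the stronger bound $\exp(\Omega(n^2/t))$, which is optimal up
to the constant in the exponent and a factor linear in $n$.
\end{abstract}

\section{Introduction}

Lower bounds on the size of automata are often obtained through communication
complexity. Kozachinskiy and Vyalyi~\cite{KV} took this route for the
\emph{separation automata} which arise in algorithms for parity games. Their
argument has three layers: an inequality for pairs of set families, a lower
bound for a multi-party communication problem, and an inductive construction of
two fooling words, controlled by Kolmogorov complexity.

In this paper we dispense with all three layers and work directly with the
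transition graph of the automaton. We begin with the background needed to state
the result.

\subsection{Parity games}

In a parity game two players, Even and Odd, move a token along the edges of a
finite directed graph forever. The owner of the current node chooses the next
edge. Edges carry \emph{priorities} from $\{1,\ldots,d\}$, and the parity of the
largest priority seen infinitely often names the winner. One of the players can
always win with a memoryless strategy~\cite{EJ,Mos}. Calude et al.~\cite{CJKLS}
showed how to find this player in quasi-polynomial time. Polynomial-time
algorithms, based on other methods, were announced in 2026; see~\cite{Comin} and
the references there.

\subsection{Separation approach to parity games}

Call a cycle even or odd according to its largest priority. Once a memoryless
winning strategy is fixed, all cycles that remain reachable have the parity of
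the winner. This leads to two languages, $\Even_{n,d}$ and $\Odd_{n,d}$, which
encode infinite paths in $n$-node graphs with only even, respectively only odd,
cycles. A deterministic automaton that enters an accepting state on the first
language, and never does so on the second, reduces parity games to reachability
games.

This point of view is due to Boja\'nczyk and Czerwi\'nski~\cite{BC} and to
Czerwi\'nski et al.~\cite{CDFJLP}. The latter paper proves a quasi-polynomial
lower bound for a more demanding task, in which one of the two languages is
enlarged to all plays won by the corresponding player. For the original pair of
languages, Kozachinskiy and Vyalyi considered automata that must accept within
the first $t$ letters. Their main result is the following.

\begin{theorem}[\cite{KV}]
\label{thm:kv}
Separating $\Even_{n,2}$ from $\Odd_{n,2}$ in time $t$ by a deterministic finite
automaton requires $\exp(\Omega(n^5/t^4))$ states.
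\end{theorem}

We are not aware of any other proof of this theorem, or of any improvement of it.

\subsection{Our contribution}

We give an elementary proof of a stronger statement.

\begin{theorem}
\label{thm:main}
Let $n\ge2$ and $t\ge1$. If a deterministic finite automaton separates
$\Even_{n,2}$ from $\Odd_{n,2}$ in time $t$, then $t\ge n$ and the automaton has
at least $\exp\left(\frac{n^2}{2000\,t}\right)$ states.
\end{theorem}

Since $n^2/t\ge n^5/t^4$ for $t\ge n$, this contains Theorem~\ref{thm:kv}. The
new bound is super-polynomial for all $t=o(n^2/\log n)$, whereas
Theorem~\ref{thm:kv} becomes trivial at $t=n^{5/4}$. Appendix~\ref{sec:upper},
which the proof does not use, gives a matching construction: for $t>n$ the least
possible number of states is $\exp(\Theta(n^2/t+\log n))$.

\subsection{Auxiliary results}

The proof rests on two lemmas about a hypothetical small automaton. The first
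one (Lemma~\ref{lem:safe}) finds a set of non-accepting configurations which,
at every step, only a few letters of priority $1$ can make the automaton leave.
It is proved by coloring the nodes at random. The second one
(Lemma~\ref{lem:order}) finds an ordering of the nodes in which these letters
are met rarely. It is proved by counting permutations. Running through this
ordering several times and skipping the dangerous letters, we obtain a long path
in an even graph which the automaton fails to accept.

Several ingredients are borrowed. The shape of the words, the two graphs that
realize them (Proposition~\ref{prop:words}) and the basic bounds of
Proposition~\ref{prop:basic} come from~\cite{KV}; we reprove them here. The
proof of Lemma~\ref{lem:safe} combines a threshold version of the usual
attractor computation in games (see~\cite{GTW}) with the random coloring
argument of Erd\H{o}s~\cite{Erd}. A trade-off of the same form is known in
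streaming: Chakrabarti and Kale~\cite{CK} proved that deterministically
approximating the number of distinct elements within a factor $\alpha$ takes
$\Omega(n/\alpha)$ bits. We do not use their result.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$. The length of a finite word $w$ is $|w|$, and
$w^\omega$ is the infinite word $www\ldots$ A subsequence of a word need not be
contiguous.

\subsection{Separation automata}

Our definitions are those of~\cite{KV}. A \emph{game graph} with $n$ nodes and
$d$ priorities is a directed graph on $[n]$ in which every node has an outgoing
edge and every edge has a priority from $[d]$. It may have loops, but no
parallel edges.\footnote{Forbidding loops affects only the constants. Replacing
$v$ by $v+n$ at every second step turns paths in an even (odd) graph into paths
in a loopless even (odd) graph with $2n$ nodes, and an automaton can make this
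replacement with one extra bit of memory.} The graph is \emph{even}
(\emph{odd}) if the largest priority on each cycle is even (odd). Cycles are
allowed to repeat nodes.

An infinite path $v_1,v_2,\ldots$ is encoded by the word
$(v_1,l_1)(v_2,l_2)\ldots$, where $l_j$ is the priority of the edge
$(v_j,v_{j+1})$. The language $\Even_{n,d}$ consists of the encodings of
infinite paths in even game graphs with at most $n$ nodes and $d$ priorities.
Odd game graphs give $\Odd_{n,d}$ in the same way.

Consider a deterministic finite automaton over the alphabet $[n]\times[d]$, with
set of states $Q$ and initial state $\qs$. Let $\delta(q,w)$ be the state to
which a finite word $w$ leads from~$q$. The automaton \emph{separates
$\Even_{n,d}$ from $\Odd_{n,d}$ in time $t$} if it has a state $\qa$ such that
\begin{itemize}
\item $\delta(\qs,w)=\qa$ whenever $w$ is a prefix of a word from $\Even_{n,d}$
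and $|w|\ge t$;
\item $\delta(\qs,w)\ne\qa$ whenever $w$ is a prefix of a word from $\Odd_{n,d}$.
\end{itemize}
Until the end of Section~\ref{sec:proof}, we fix $n\ge 2$, $t\ge1$ and an
automaton $\A$ that separates $\Even_{n,2}$ from $\Odd_{n,2}$ in time $t$. The
symbols $Q,\delta,\qs,\qa$ refer to $\A$.

\subsection{Two basic bounds}

\begin{proposition}
\label{prop:basic}
We have $t\ge n$ and $|Q|\ge n$.
\end{proposition}

\begin{proof}
Appending $(n,2)^\omega$ to $(1,1)\ldots(n-1,1)$ gives a word from
$\Even_{n,2}$, while appending $(n,1)^\omega$ gives a word from $\Odd_{n,2}$.
Hence $t\ge n$.

For $0\le j<n$ let $q_j=\delta(\qs,(1,2)\ldots(j,2))$. None of these states is
$\qa$, because $(1,2)\ldots(n-1,2)(n,1)^\omega\in\Odd_{n,2}$. If $q_i=q_j$ for
some $i<j$, then $\A$ visits only these states on the word
$(1,2)\ldots(i,2)\bigl((i+1,2)\ldots(j,2)\bigr)^\omega\in\Even_{n,2}$, which is
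impossible. So the $n$ states are distinct.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

It is convenient to prove the bound in the following form.

\begin{theorem}
\label{thm:restated}
If $m,k$ are positive integers with $m+k\le n$ and $km/2\ge t$, then
$k|Q|>e^{m/(100k)}$.
\end{theorem}

Theorem~\ref{thm:main} follows from this and Proposition~\ref{prop:basic}. For
$t>n^2/10$ the claimed bound is less than $2\le|Q|$. For $n\le t\le n^2/10$ take
$m=\lceil n/2\rceil$ and $k=\lceil 4t/n\rceil$. Then $k\le 5t/n\le n/2$, so
Theorem~\ref{thm:restated} applies and gives
$|Q|^2\ge k|Q|>e^{n^2/(1000t)}$.

To prove Theorem~\ref{thm:restated}, suppose on the contrary that
\begin{equation}
\label{eq:small}
k|Q|\le e^{m/(100k)}.
\end{equation}
For $v\in[m]$ we abbreviate the letter $(v,1)$ to $v$, and for $i\in[k]$ we put
$\#_i=(m+i,2)$. Our inputs consist of at most $k$ \emph{rounds}, which are
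possibly empty words over $[m]$, separated by $\#_1,\#_2,\ldots$

\begin{proposition}
\label{prop:words}
\leavevmode
\begin{description}
\item[\textup{(i)}] Color the nodes of $[m]$ with colors from $[k]$. If
$i\in[k]$ and each word $f^j\in[m]^*$ uses only nodes of color $j$, then
$f^1\#_1\ldots\#_{i-1}f^i$ is a prefix of a word from $\Odd_{n,2}$.
\item[\textup{(ii)}] If $g^1,\ldots,g^k$ are subsequences of one permutation
$v_1\ldots v_m$ of $[m]$, then $g^1\#_1\ldots\#_{k-1}g^k$ is a prefix of a word
from $\Even_{n,2}$.
\end{description}
\end{proposition}

\begin{proof}
We define two game graphs on $[m+k]$.

(i) Give the node $m+j$ color $j$, for each $j\in[k]$. Draw all edges inside
each color class, loops included, with priority $1$, and all edges from each
class to the next one with priority $2$. Every cycle stays in one class, so the
graph is odd. Our word followed by $(m+i,1)^\omega$ encodes a path in it.

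(ii) List the nodes as $v_1,\ldots,v_m,m+1,\ldots,m+k$. Draw edges of priority
$1$ from each $v_j$ to all later nodes, and edges of priority $2$ from each
$m+j$ to all nodes. The edges of priority $1$ form no cycle, so the graph is
even. Our word followed by $(\#_k)^\omega$ encodes a path in it.
\end{proof}

A \emph{configuration} is a pair $(q,i)\in Q\times[k]$; it records the state of
$\A$ and the number of the current round. Here are the two lemmas.

\begin{lemma}
\label{lem:safe}
There is a set $S$ of configurations such that $(\qs,1)\in S$ and every
$(q,i)\in S$ satisfies the following conditions:
\begin{description}
\item[\textup{(a)}] $q\ne\qa$;
\item[\textup{(b)}] if $i<k$, then $(\delta(q,\#_i),i+1)\in S$;
\item[\textup{(c)}] there are at most $m/100$ nodes $v\in[m]$ with
$(\delta(q,v),i)\notin S$.
\end{description}
\end{lemma}

\begin{lemma}
\label{lem:order}
For such a set $S$ there is a single permutation of $[m]$ which, for every
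$(q,i)\in S$, has a subsequence $g$ with $|g|\ge m/2$ and $(\delta(q,g),i)\in S$.
\end{lemma}

Together they give a contradiction. Start at $(\qs,1)$ and apply
Lemma~\ref{lem:order} and condition~(b) alternately. This produces a word
$w=g^1\#_1\ldots\#_{k-1}g^k$ with $(\delta(\qs,w),k)\in S$, in which
$g^1,\ldots,g^k$ are subsequences of one permutation and have length at least
$m/2$ each. By~(a) we have $\delta(\qs,w)\ne\qa$. But $|w|\ge km/2\ge t$, and
$w$ is a prefix of a word from $\Even_{n,2}$ by
Proposition~\ref{prop:words}(ii), so $\delta(\qs,w)=\qa$. It remains to prove
the lemmas.

\subsection{Proof of Lemma \ref{lem:safe}}

Begin with $S=Q\times[k]$. As long as some configuration in $S$ violates (a),
(b) or (c), delete it and record one violated condition as the reason. The final
set satisfies (a)--(c), so we only have to show that $(\qs,1)$ is never deleted.

If $(q,i)$ was deleted because of (c), let $B(q,i)$ be the set of nodes
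$v\in[m]$ for which $(\delta(q,v),i)$ was deleted earlier. Thus
$|B(q,i)|>m/100$. Color the nodes of $[m]$ independently and uniformly with
colors from $[k]$. The probability that $B(q,i)$ has no node of color $i$ is
\[
(1-1/k)^{|B(q,i)|}<e^{-m/(100k)}.
\]
There are at most $k|Q|$ such sets. By~\eqref{eq:small} and the union bound, we
can fix a coloring in which every $B(q,i)$ has a node of color $i$.

Suppose that $(\qs,1)$ was deleted. Starting from it, we feed letters to $\A$
according to the reason for which the current configuration $(q,i)$ was deleted:
\begin{itemize}
\item for reason (a), stop;
\item for reason (b), feed $\#_i$ and pass to $(\delta(q,\#_i),i+1)$;
\item for reason (c), feed a node $v\in B(q,i)$ of color $i$ and pass to
$(\delta(q,v),i)$.
\end{itemize}
Each step leads to a configuration deleted earlier than the current one. Hence
the process stops, and at that moment $\A$ is in the state $\qa$. However, in
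each round $j$ we have fed only nodes of color $j$. By
Proposition~\ref{prop:words}(i), the word read by $\A$ is a prefix of a word
from $\Odd_{n,2}$, a contradiction.\qed

\subsection{Proof of Lemma \ref{lem:order}}

Given $(q,i)\in S$ and a permutation $v_1\ldots v_m$, build $g$ greedily. Start
at $(q,i)$ and, for $j=1,\ldots,m$, feed $v_j$ to $\A$ if this keeps the
configuration in $S$; otherwise skip $v_j$. The resulting subsequence $g$
satisfies $(\delta(q,g),i)\in S$. Call the permutation \emph{bad} if more than
$m/2$ positions are skipped for some $(q,i)\in S$. We need a permutation that is
not bad.

Fix $(q,i)\in S$ and a set $J\subseteq[m]$ with $|J|>m/2$, and count the
permutations for which $J$ is the set of skipped positions. The nodes
$v_1,\ldots,v_{j-1}$ determine the configuration in which $v_j$ is examined, and
this configuration lies in $S$. So by~(c) there are at most $m/100$ choices for
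$v_j$ if $j\in J$, and at most $m$ choices otherwise. This gives at most
$m^m/100^{|J|}\le(m/10)^m$ permutations. Summing over $(q,i)$ and $J$ and
using~\eqref{eq:small}, we see that the number of bad permutations is at most
\[
k|Q|\cdot2^m\cdot\left(\frac m{10}\right)^m
\le\left(\frac{e^{1/100}\,m}{5}\right)^m
<\left(\frac me\right)^m\le m!.
\]
Hence some permutation is not bad.\qed

\medskip

This completes the proof of Theorem~\ref{thm:restated}, and therefore of
Theorems~\ref{thm:main} and~\ref{thm:kv}.

\appendix

\section{A matching upper bound}
\label{sec:upper}

The construction uses the folklore way of approximating the number of distinct
elements in a stream: split the universe into groups and count the groups that
appear.

\begin{proposition}
\label{prop:upper}
For $t>n\ge2$, some deterministic automaton with at most
$(n+1)\,2^{\lceil 2n^2/t\rceil}+1$ states separates $\Even_{n,2}$ from
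$\Odd_{n,2}$ in time $t$.
\end{proposition}

\begin{proof}
Let $s=\lfloor(t-1)/n\rfloor\ge1$, so that $sn<t\le2sn$. Split $[n]$ into
$\lceil n/s\rceil\le\lceil2n^2/t\rceil$ groups of size at most $s$. Cut the
input into \emph{blocks} after each letter of priority $2$. Call a letter
\emph{fresh} if no earlier letter of its block has a node from the same group.
The automaton stores the set of groups met in the current block and the total
number of fresh letters. When this number reaches $n+1$, it enters $\qa$ and
stays there.

On a path in an odd graph no node occurs in two different blocks, since this
would give a cycle containing priority $2$. Hence all fresh letters have
distinct nodes, and the automaton never accepts.

On a path in an even graph no node occurs twice in one block, since this would
give a cycle with all priorities equal to $1$. Hence each block has at most $s$
letters from each group, the first of which is fresh. So the first $t$ letters
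include at least $t/s>n$ fresh ones, and the automaton accepts in time $t$.
\end{proof}

Together with Theorem~\ref{thm:main} and Proposition~\ref{prop:basic}, this
shows that for $t>n\ge2$ the least number of states is
$\exp(\Theta(n^2/t+\log n))$.

\end{document}
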